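# A Coleman–Mandula theorem for isotropic quantum magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum magnets in two or more dimensions are expected to have no conservation laws that protect a current. Existing proofs concern charges whose densities are strictly local or decay extremely fast. In this paper, we treat exponential tails with an arbitrary rate, for every translation-invariant $\mathrm{SU}(2)$-symmetric spin Hamiltonian on $\mathbb Z^d$ with exponentially decaying interactions whose magnons move in two independent directions. We show that every such conserved charge commuting with $S^z$ is a multiple of the Hamiltonian plus an internal symmetry, that is, a charge with countable spectrum in each sector of fixed magnon number. No assumption is made about scattering or bound states. When the tails are also exponentially small in the number of spins involved, it follows that the spin and energy currents vanish in the high-temperature generalised Gibbs states, and that their Mazur bounds are zero. For the nearest-neighbour Heisenberg model of any spin, we also show that the energy and the total spin are the only conserved charges with tails that decay faster than every exponential.

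## 1 Introduction

The Heisenberg chain, solved by Bethe in 1931 [1], has a tower of local conserved charges whose eigenvalues are independent functions of the magnon momenta. By the *Mazur bound* [2], a conserved charge that overlaps with a current prevents that current from decaying, which explains the ballistic transport of integrable chains [3]. Strictly local charges do not account for all such effects. Ballistic spin transport in the gapless XXZ chain at zero field is due to *quasi-local* charges, whose densities have exponential tails [4, 5] (see [6] for a review).

In higher dimensions, such charges are not expected to exist. For relativistic field theories, the *Coleman–Mandula theorem* [7] states that every additional symmetry is internal, so that its eigenvalues do not depend on the particle momenta. Its proof uses Lorentz invariance, and it assumes non-trivial analytic scattering and a finite number of particle types below any mass. Related restrictions are known for classical waves [8] and for collision invariants of kinetic equations [9]. A lattice magnet has no Lorentz symmetry, and it has multi-magnon bound states [10] about which little is known in general.

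Rigorous results on the lattice have therefore followed an algebraic route, initiated by Shiraishi [11]. For $d\ge2$, non-trivial strictly local charges have been excluded for the spin-$\frac12$ XY and XYZ models [12], the quantum Ising model [13] and further models [14, 15]. These proofs start from the widest term of a putative charge, and a quasi-local charge has no widest term. Shiraishi and Tasaki excluded tails obeying an extremely fast decay law in the XX model, and posed exponential tails as a challenge [12, Appendix A]. The quasi-local case is also left open in the recent work [16] on typical Hamiltonians.

In this paper, we prove a lattice Coleman–Mandula theorem for all isotropic magnets on $\mathbb Z^d$ whose magnons are not confined to parallel lines (Theorem 3.8). It covers translation-invariant charges with exponential tails of any rate. We use it to show that charges decaying exponentially in the size and the diameter of their support cannot protect a spin or energy current at high temperature (Theorem 3.10 and Corollary 3.11). Internal symmetries cannot be removed from the theorem, as some isotropic magnets possess them. For the Heisenberg model, we exclude them when the decay is faster than every exponential (Theorem 3.12). We do not exclude them at a finite rate, so that this part of the challenge in [12] remains open.

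### General overview

Let $\psi(K)$ be a magnon, or a bound state of magnons, with momentum $K$. Suppose that it is a joint eigenvector of the Hamiltonian $H$ and a conserved charge $Q$, and add one more magnon of small momentum $k$. If the velocities under $H$ and $Q$ are independent, then the two flows can move this magnon around $\psi$ without a collision. We deduce that $H$ has exact eigenfunctions without a scattered wave,
$$S^-(k)\psi(P-k)-c_k ,$$
where $c_k$ decays rapidly in the relative coordinates. On the other hand, a magnon with $k=0$ is a global rotation. For an $n$-magnon state of highest weight, the $\mathfrak{su}(2)$ relations then give
$$\|c_0\|^2=-2n\|\psi(P)\|^2 ,$$
which is impossible. For $n=1$, this forces the dispersion relations of $Q$ and $H$ to be proportional, up to a constant. After subtracting a multiple of $H$, it forces the eigenvalue of $Q$ on every bound state to be constant. The bound states are obtained inductively from the discrete spectrum of $Q$, so that no spectral information about $H$ is needed.

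### Outline

- **In Section 2**, we review quasi-local charges and their action on magnon states.
- **In Section 3**, we state the Coleman–Mandula theorem and its consequences, and give some examples.
- **In Section 4**, we discuss the remaining questions.
- **In Appendix A**, we give the proofs.

**Conventions.** Each site of $\mathbb Z^d$ carries a spin $s\in\{\frac12,1,\dots\}$. We write $n_x=s-S^z_x$ and $N=\sum_xn_x$. Translations of operators are denoted by $\tau_x$. Distances are measured in the maximum norm, and $B_r$ is the ball of radius $r$ around the origin. The positive constants $C,c$ may change from line to line and may depend on the charges and on the magnon number.

## 2 Review of charges and magnons

We first fix the class of charges, and then describe their action above the fully polarised state $\Omega$. This state is only a reference state, and it need not be a ground state.

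### 2.1 Quasi-local charges

We use the $d$-dimensional version of the decay condition in [5].

**Definition 2.1.** A *charge* is a formal sum $Q=\sum_x\tau_x(q)$ with $q=\sum_{r\ge0}q_r$, where $q_r$ is supported in $B_r$ and
$$\|q_r\|\le Ce^{-\mu r}\quad\text{for some }\mu>0 .\tag{2.1}$$
It is *Hermitian*, *neutral* or *isotropic* if every $q_r$ is Hermitian, commutes with $S^z$, or commutes with $S^x,S^y,S^z$, respectively. It is *conserved* by a charge $H$ if $[H,[Q,A]]=[Q,[H,A]]$ for all local operators $A$.

Charges having the same commutators with all local operators are identified. In a neutral charge, we subtract constants so that $q_r\Omega=0$. Throughout, $H$ is a Hermitian isotropic charge with density $h$.

### 2.2 Magnon sectors

Let $\mathcal C_n$ be the set of configurations $\eta\colon\mathbb Z^d\to\{0,\dots,2s\}$ with $\sum_x\eta_x=n$. They label an orthonormal basis of the *$n$-magnon sector* $\ell^2(\mathcal C_n)$.

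For neutral $Q$, the term $\tau_x(q_r)$ annihilates $|\eta\rangle$ unless $\eta$ meets $x+B_r$, and it only rearranges the magnons in that ball. Hence $\sum_x\tau_x(q_r)$ moves each magnon by at most $2r$, and the number of its non-zero entries per row and column is polynomial in $r$. It follows that $Q$ is bounded on $\ell^1$, $\ell^2$ and $\ell^\infty$ over $\mathcal C_n$. On each of these spaces, its truncation $Q_\rho$ to $r\le\rho$ satisfies
$$\|Q-Q_\rho\|\le Ce^{-c\rho}.\tag{2.2}$$
Since $QA\Omega=[Q,A]\Omega$, a conserved neutral charge commutes with $H$ in every sector.

On one magnon, we have $Q|x\rangle=\sum_yt_Q(y-x)|y\rangle$. The *dispersion* $\varepsilon_Q(k)=\sum_yt_Q(y)e^{-ik\cdot y}$ is analytic, and isotropy gives $\varepsilon_H(0)=0$.

**Definition 2.2.** The Hamiltonian $H$ is *non-degenerate* if the vectors $y$ with $t_H(y)\ne0$ span a space of dimension at least two.

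As $\nabla\varepsilon_H$ has mean zero, this is equivalent to its values not lying on an affine line.

For $n\ge1$, a function on $\mathcal C_n$ has *momentum* $K$ if translating $\eta$ by $a$ multiplies it by $e^{iK\cdot a}$. We identify it with its restriction to the set $\mathcal C_n^0$ of configurations with centre of mass in $[0,1)^d$, and write
$$\langle\phi,\psi\rangle=\sum_{\eta\in\mathcal C_n^0}\overline{\phi(\eta)}\psi(\eta),\qquad \|\psi\|_m=\|(1+\operatorname{diam}\eta)^m\psi\|_{\ell^2(\mathcal C_n^0)} .$$
We call $\psi$ *rapid* if all $\|\psi\|_m$ are finite. Continuity and smoothness of rapid families refer to all of these norms. The pairing of a rapid function with a bounded function of the same momentum converges absolutely. Summing over pairs of configurations modulo translations shows that $H$ is symmetric for this pairing, and that $S^+$ and $S^-$ are adjoint.

A Hermitian neutral charge restricts to self-adjoint operators $Q(K)$ on $\ell^2(\mathcal C_n^0)$, and is their direct integral. By (2.1) and the Schur test, $Q(K)$ is analytic in $K$ and obeys (2.2). Moreover, $\|[(1+\operatorname{diam})^m,Q(K)]\psi\|\le C_m\|\psi\|_{m-1}$, so that induction on $m$ gives
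$$\|e^{itQ(K)}\psi\|_m\le C_m(1+|t|)^m\|\psi\|_m .\tag{2.3}$$

### 2.3 Adding a magnon

Let $S^-(k)=\sum_xe^{ik\cdot x}S^-_x$ and $N(k)=\sum_xe^{ik\cdot x}n_x$. For a neutral charge $A$, we define
$$V_A(k)=[A,S^-(k)]-\varepsilon_A(k)S^-(k).$$
If $\psi$ is bounded and $A\psi=\lambda\psi$, then
$$V_A(k)\psi=\big(A-\lambda-\varepsilon_A(k)\big)S^-(k)\psi .\tag{2.4}$$
Although $S^-(k)$ creates a magnon anywhere, $V_A(k)$ only creates one near those already present. As shown in Appendix A.1, we have the following result:

**Lemma 2.3.** *Let $n\ge1$.*

*(a) If $\psi(K)$ is a smooth family of rapid $n$-magnon functions of momentum $K$, then $k\mapsto V_A(k)\psi(P-k)$ is a smooth family of rapid functions of momentum $P$.*

*(b) We have $V_H(0)=0$. Moreover, on rapid $n$-magnon functions,*
$$S^+V_H(k)=V_H(k)S^+-2\big([H,N(k)]-\varepsilon_H(k)N(k)\big),\tag{2.5}$$
*where the term $V_H(k)S^+$ is omitted for $n=1$.*

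## 3 Conserved charges in higher dimensions

In Sections 3.1 and 3.2, we obtain a constraint on the dispersion of joint eigenvectors. In Section 3.3, we apply it to all magnon sectors. The remaining subsections contain the consequences.

### 3.1 Commuting flows

A second charge can displace wave packets so that they miss each other. This is the usual explanation of the Coleman–Mandula theorem [17], and its operator-theoretic counterpart is the uniqueness of wave operators for commuting tuples [18]. We need a version that also gives decay, including at momenta where the two velocities become parallel. It is proved in Appendix A.1.

**Lemma 3.1.** *Let $A_1,A_2$ be commuting bounded self-adjoint operators on $\ell^2(\mathcal C^0_{n+1})$ that satisfy (2.3). Let $\omega_1,\omega_2$ be real-analytic real functions on an open ball $U\subset\mathbb R^d$ around $0$, with*
$$\nabla\omega_1\wedge\nabla\omega_2\not\equiv0,\qquad(\nabla\omega_1(0),\nabla\omega_2(0))\ne(0,0).$$
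*Let $\Gamma\colon L^2(U)\to\ell^2(\mathcal C_{n+1}^0)$ be bounded, and suppose that there are smooth rapid families $a_1,a_2$ with*
$$(A_j\Gamma-\Gamma\omega_j)f=\int f(k)a_j(k)\,dk\qquad\text{for }f\in C_c^\infty(U).$$
*Then there is a smooth rapid family $c_k$, defined near $k=0$, such that $a_j(k)=(A_j-\omega_j(k))c_k$ for $j=1,2$.*

### 3.2 Soft magnons

Rotation symmetry constrains the interaction of magnons with long wavelength [19]. The next lemma, also proved in Appendix A.1, shows that it prevents this interaction from vanishing.

**Lemma 3.2.** *Let $n\ge1$. For $k$ near $0$, let $\psi_k$ be a continuous family of rapid $n$-magnon functions of momentum $P-k$, with $H\psi_k=E_k\psi_k$ and $E_k$ real. Suppose that $\omega(k)=E_k+\varepsilon_H(k)$ is not constant in any neighbourhood of $0$, and that*
$$V_H(k)\psi_k=(H-\omega(k))c_k\tag{3.1}$$
*for a continuous rapid family $c_k$ of momentum $P$. Then $\psi_0=0$.*

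Combining the two lemmas gives the constraint on which the rest of the paper is based.

**Proposition 3.3.** *Let $Q$ be Hermitian, neutral and conserved. For $K$ in a ball $P-U$, let $\psi(K)\neq0$ be a smooth family of rapid joint eigenvectors of $H(K)$ and $Q(K)$, with analytic eigenvalues $E(K)$ and $\lambda(K)$. Set*
$$\omega_H(k)=E(P-k)+\varepsilon_H(k),\qquad\omega_Q(k)=\lambda(P-k)+\varepsilon_Q(k).$$
*If $\nabla\omega_H(0)$ or $\nabla\omega_Q(0)$ is non-zero, then $\nabla\omega_H\wedge\nabla\omega_Q=0$ throughout $U$.*

### 3.3 The Coleman–Mandula theorem

The statements of this subsection are proved in Appendix A.2. We begin with a single magnon.

**Proposition 3.4.** *Let $H$ be non-degenerate, and let $Q$ be Hermitian, neutral and conserved. Then $\varepsilon_Q=a\varepsilon_H+b$ for some $a,b\in\mathbb R$.*

This already rules out a tower of charges like that of the Heisenberg chain. It does not yet rule out a charge that vanishes on single magnons but depends on the momenta of bound states. As there could be infinitely many kinds of bound states, we need to control how their eigenvalues accumulate.

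**Definition 3.5.** A compact set $\Sigma\subset\mathbb R$ is *thin* if there are compact sets $\emptyset=\Sigma^0\subset\Sigma^1\subset\dots\subset\Sigma^\ell=\Sigma$ and a constant $C$ such that
$$\#\{\lambda\in\Sigma^j:\operatorname{dist}(\lambda,\Sigma^{j-1})\ge e^{-M}\}\le M^C$$
for $1\le j\le\ell$ and $M\ge2$. A Hermitian neutral charge is *internal* if its spectrum in every magnon sector is contained in a thin set.

Thin sets are countable, so an internal charge has pure point spectrum and no dispersing bands. We say that a polynomial has *size* at most $T$ if its degree is at most $T$ and the moduli of its coefficients sum to at most $e^T$.

**Lemma 3.6.** *Finite unions and sums of thin sets are thin. For a thin set $\Sigma$ and $M\ge2$, there are polynomials $g,p$ of size at most $M^C$, with $g$ real, such that:*

*(a) $|g|\le e^{-M}$ on $\Sigma$, and $|g(z)|\ge1$ for all $z\in\mathbb C$ with $\operatorname{dist}(z,\Sigma)\ge e^{-M}$;*

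*(b) $|p|+|p'-1|\le M^Ce^{-M}$ on $\Sigma$.*

Part (a) gives a quantitative form of the Hunziker–van Winter–Zhislin theorem [20] for $Q$.

**Lemma 3.7.** *Let $Q$ be Hermitian and neutral, and let $n\ge2$. Suppose that its $m$-magnon spectrum lies in a thin set $\Sigma_m$ for $1\le m<n$, and put $\Sigma'=\bigcup_{m=1}^{n-1}(\Sigma_m+\Sigma_{n-m})$. For large $M$, uniformly in $K$, the spectral subspace of the $n$-magnon operator $Q(K)$ for*
$$\{\lambda:\operatorname{dist}(\lambda,\Sigma')\ge e^{-M}\}$$
*has dimension at most $M^C$. Every normalised eigenvector in it has norm at most $e^{-M/2}$ on the configurations with $\operatorname{diam}\eta>M^C$.*

Proposition 3.3 applies to these eigenvectors, and induction on $n$ gives our main result.

**Theorem 3.8.** *Let $H$ be Hermitian, isotropic and non-degenerate. Every Hermitian neutral conserved charge has the form*
$$Q=aH+I,$$
*where $a\in\mathbb R$ and $I$ is internal.*

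The theorem also constrains charges that are not neutral, since every $\mathrm{SU}(2)$ multiplet of conserved charges is generated by its neutral member.

### 3.4 Absence of protected currents

To pass from finite magnon number to finite density, we use the decay condition of the high-temperature expansion.

**Definition 3.9.** A charge is *strongly quasi-local* if it has a density $q=\sum_{X\ni0}q_X$, with $q_X$ supported in the finite set $X$, such that
$$\sum_Xe^{\kappa(|X|+\operatorname{diam}X)}\|q_X\|<\infty\quad\text{for some }\kappa>0.$$

Hermiticity, the symmetries and the normalisation $q_X\Omega=0$ can be imposed term by term. On the torus $(\mathbb Z/L\mathbb Z)^d$, we define $H_L$ and $Q_L$ by keeping the terms with $X\subset B_\rho$, where $\rho=\lfloor\sqrt L\rfloor$. The magnon and energy currents in a coordinate direction $\alpha$ have densities
$$j^N=i\sum_yy_\alpha[h,n_y],\qquad j^E=\frac i2\sum_yy_\alpha[h,\tau_y(h)].$$
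Their sums over the torus, computed with the truncated $h$, are denoted by $J^N_L$ and $J^E_L$. The spin current is $-J_L^N$. For $z>0$, we consider the generalised Gibbs state
$$\langle A\rangle_L=\frac{\operatorname{Tr}\big(z^Ne^{-\beta H_L-\nu Q_L}A\big)}{\operatorname{Tr}\big(z^Ne^{-\beta H_L-\nu Q_L}\big)} .$$
As shown in Appendix A.3, we have the following results:

**Theorem 3.10.** *Let $H$ and $Q$ be as in Theorem 3.8, and both strongly quasi-local. For every $z>0$ and all sufficiently small real $\beta,\nu$,*
$$\lim_{L\to\infty}L^{-d}\langle J^N_L\rangle_L=\lim_{L\to\infty}L^{-d}\langle J^E_L\rangle_L=0 .$$

**Corollary 3.11.** *For such $H$ and every $z>0$, there is a $\beta_0>0$ with the following property. If $|\beta|<\beta_0$ and $\nu=0$, then every strongly quasi-local conserved charge $Q$ satisfies*
$$\lim_{L\to\infty}L^{-d}\big(\langle J_LQ_L\rangle_L-\langle J_L\rangle_L\langle Q_L\rangle_L\big)=0\qquad\text{for }J=J^N,\,J^E .$$

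These overlaps are the numerators of the Mazur bound. The bound built from such charges is therefore zero, at every magnetisation.

### 3.5 The Heisenberg model

For nearest-neighbour exchange, a bound state cannot be localised arbitrarily well. This leads to the following classification, proved in Appendix A.4.

**Theorem 3.12.** *Let $H=\sum_{\langle xy\rangle}(s^2-\mathbf S_x\cdot\mathbf S_y)$ on $\mathbb Z^d$, with $d\ge2$ and any spin $s$. A conserved charge that satisfies (2.1) for every $\mu>0$, with $C$ depending on $\mu$, is a linear combination of $H,S^x,S^y,S^z$.*

### 3.6 Some examples

For $H=\frac12\sum_{x\ne y}J(x-y)(s^2-\mathbf S_x\cdot\mathbf S_y)$ with real, even, exponentially decaying $J$, we have
$$\varepsilon_H(k)=s\sum_yJ(y)(1-\cos k\cdot y).$$
Theorems 3.8 and 3.10 thus apply whenever $J$ is not supported on a line through the origin. This includes the square, triangular and cubic ferromagnets and antiferromagnets, and the $J_1$–$J_2$ model. Biquadratic, ring-exchange and chiral terms may be added as long as Definition 2.2 holds.

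Non-degeneracy cannot be dropped. A stack of decoupled spin-$\frac12$ Heisenberg chains conserves its energy current, whose dispersion is proportional to $\sin k_1(1-\cos k_1)$.

The internal term cannot be dropped either. The spin-1 interaction $\mathbf S_x\cdot\mathbf S_y+(\mathbf S_x\cdot\mathbf S_y)^2$ is a permutation operator plus a constant, and it conserves $\sum_x(S^z_x)^2$ in every dimension.

## 4 Discussion and outlook

We have shown that, in a non-degenerate isotropic magnet, the energy accounts for all the momentum dependence of exponentially quasi-local conserved charges. Non-trivial scattering, which is a hypothesis in the relativistic theorem, here follows from rotation symmetry. Several questions remain:

- **Internal symmetries.** We expect Theorem 3.12 to hold for every $\mu>0$. By Theorem 3.8, a counterexample would give a non-zero internal charge that vanishes on single magnons.
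- **Weaker notions of locality.** Our decay conditions use the operator norm. Charges that decay only in the Hilbert–Schmidt sense [6] are not covered, and Corollary 3.11 does not prove that the Drude weights vanish.
- **Anisotropic models.** Isotropy enters Theorem 3.8 only through Lemma 3.2. A substitute for this lemma would extend the theorem to the XXZ model.

## A Proofs

### A.1 Proofs for the scattering constraint

**Proof of Lemma 2.3.** We have $V_A(k)=\sum_xe^{ik\cdot x}\tau_x(v)$, where $v=[A,S^-_0]-\sum_yt_A(y)S^-_y$. From each term $[\tau_x(a_r),S^-_0]$ of the commutator, subtract the linear combination of the $S^-_y$ that acts in the same way on $\Omega$. These subtractions add up to $\sum_yt_A(y)S^-_y$. Hence $v=\sum_rv_r$, with $v_r$ supported in $B_r$, $\|v_r\|\le Ce^{-cr}$ and $v_r\Omega=0$.

If $\langle\eta|\tau_x(v_r)|\xi\rangle\ne0$, then both configurations meet $x+B_r$ and agree outside it, so their diameters differ by at most $4r$. For given $\eta\in\mathcal C^0_{n+1}$, the number of such pairs $(x,\xi)$ is polynomial in $r$. Each derivative in $k$ produces a factor of at most $C(1+r+\operatorname{diam}\eta)$ or a derivative of $\psi$. Summing over $r$ proves (a).

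Isotropy gives $V_H(0)=0$. For $A=H$, the relations $[S^+,S^-_x]=2s-2n_x$ and $\sum_yt_H(y)=0$ give
$$[S^+,\tau_x(v)]=-2[H,n_x]+2\sum_yt_H(y-x)n_y .$$
Multiplying by $e^{ik\cdot x}$ and summing proves (2.5) on $\ell^1(\mathcal C_n)$, where all the operators involved are bounded. For $n=1$, the term $V_H(k)S^+$ vanishes there because $v\Omega=0$. Finally, a rapid function is the sum, with phases, of the translates of its restriction to $\mathcal C_n^0$. This restriction lies in $\ell^1$, and the sums converge absolutely at each configuration, so (2.5) carries over. ∎

**Proof of Lemma 3.1.** For $t\in\mathbb R^2$, let $W(t)=e^{it\cdot A}\Gamma e^{-it\cdot\omega}$. Then
$$\partial_{t_j}W(t)f=ie^{it\cdot A}\int e^{-it\cdot\omega(k)}f(k)a_j(k)\,dk .\tag{A.1}$$
By analyticity, the zero set $Z$ of $\nabla\omega_1\wedge\nabla\omega_2$ has measure zero. For $f\in C_c^\infty(U\setminus Z)$, we have $|\nabla(t\cdot\omega)|\ge c|t|$ on the support of $f$. Integration by parts shows that (A.1) decays faster than any power of $|t|$. Integrating along rays and circular arcs, we find that $W(t)f$ has a single limit $Wf$ as $|t|\to\infty$. As the $W(t)$ are uniformly bounded, this holds for all $f\in L^2(U)$. Shifting $t$ gives $A_jW=W\omega_j$.

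We may assume that $v=\nabla\omega_1(0)\ne0$. Choose $\chi\in C_c^\infty(U\cap(-\pi,\pi)^d)$, equal to one near $0$, such that $|\nabla\omega_1-v|\le|v|/2$ on its support. For $x\in\mathbb Z^d$, put $f_x=\chi e^{-ik\cdot x}$. Since the limit does not depend on the direction,
$$(\Gamma-W)f_x=-i\int_0^{\pm\infty}e^{itA_1}\int e^{-i(t\omega_1(k)+k\cdot x)}\chi(k)a_1(k)\,dk\,dt$$
holds with either sign. Choose the sign so that $t\,v\cdot x\ge0$. Then
$$|t\nabla\omega_1+x|\ge\frac{|tv|+|x|}{\sqrt2}-\frac{|tv|}2\ge c(|t|+|x|),$$
using Euclidean lengths. The inner integral therefore decays faster than any power of $|t|+|x|$, in every norm $\|\cdot\|_m$. By (2.3), $\|(\Gamma-W)f_x\|_m$ decays faster than any power of $|x|$. Hence
$$c_k=(2\pi)^{-d}\sum_xe^{ik\cdot x}(\Gamma-W)f_x$$
is a smooth rapid family.

For smooth $f$ supported where $\chi=1$, Fourier expansion gives $(\Gamma-W)f=\int f(k)c_k\,dk$. Using $A_jW=W\omega_j$, we obtain
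$$\int fa_j\,dk=\big(A_j(\Gamma-W)-(\Gamma-W)\omega_j\big)f=\int f\,(A_j-\omega_j)c_k\,dk .$$
As $f$ is arbitrary, the lemma follows. ∎

**Proof of Lemma 3.2.** We use induction on $n$. Applying $S^+$ to (3.1) and using (2.5) gives
$$(H-\omega(k))\big(S^+c_k+2N(k)\psi_k\big)=V_H(k)S^+\psi_k ,\tag{A.2}$$
with zero on the right for $n=1$. For $n\ge2$, this says that the continuous rapid family $S^+\psi_k$ again satisfies the hypothesis, so $S^+\psi_0=0$ by induction.

Set $u_k=S^-(k)S^+\psi_k$ for $n\ge2$, and $u_k=0$ for $n=1$. In both cases $u_k\to0$ uniformly as $k\to0$. By (2.4), the right side of (A.2) is $(H-\omega(k))u_k$.

Take a sequence $k\to0$ with $\omega(k)\ne\omega(0)$. Pair (A.2) with $\psi_0$, which has energy $\omega(0)$, and divide by $\omega(0)-\omega(k)$. In the limit,
$$\langle\psi_0,S^+c_0\rangle=-2n\|\psi_0\|^2 .$$
Next, $V_H(0)=0$ and (3.1) give $Hc_0=\omega(0)c_0$. By (2.4), we also have
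$$(H-\omega(k))\big(c_k-S^-(k)\psi_k\big)=0 .$$
Pairing with $c_0$ and taking the same limit yields
$$\|c_0\|^2=\langle c_0,S^-\psi_0\rangle=\langle S^+c_0,\psi_0\rangle=-2n\|\psi_0\|^2 .$$
Therefore $\psi_0=0$. ∎

**Proof of Proposition 3.3.** By analyticity, we may shrink $U$. Define
$$\Gamma f=\int f(k)S^-(k)\psi(P-k)\,dk=\sum_xS^-_x\phi_x,\qquad\phi_x=\int e^{ik\cdot x}f(k)\psi(P-k)\,dk .$$
A configuration arises from at most $n+1$ configurations by adding a magnon. The Cauchy–Schwarz inequality and Parseval's identity thus give
$$\|\Gamma f\|^2\le C\sum_{\xi\in\mathcal C_n^0}\sum_x|\phi_x(\xi)|^2\le C\|f\|^2 .$$
By (2.4) and Lemma 2.3(a), the intertwining relation of Lemma 3.1 holds for $A=H(P),Q(P)$, with $a(k)=V_A(k)\psi(P-k)$. If the wedge product were not identically zero, then Lemma 3.1 would give (3.1), with $\omega_H$ analytic and non-constant. Lemma 3.2 would then give $\psi(P)=0$, a contradiction. ∎

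### A.2 Proofs for the Coleman–Mandula theorem

**Proof of Proposition 3.4.** Let $u=\nabla\varepsilon_H$ and $v=\nabla\varepsilon_Q$. Apply Proposition 3.3 to one-magnon plane waves, with $P$ in the non-empty open set where $u(P)\ne u(0)$. By analyticity,
$$(u(k)-u(k'))\wedge(v(k)-v(k'))=0\qquad\text{for all }k,k' .$$
Choose $k_1,k_2,k_3$ such that the $u(k_i)$ are not collinear. Then $v(k_i)-v(k_j)=a_{ij}(u(k_i)-u(k_j))$, and summing around the triangle shows that all $a_{ij}$ equal one number $a$. Thus $w=v-au$ takes the same value $w_0$ at the three points.

For any $k$, the vector $w(k)-w_0$ has zero wedge product with the three vectors $u(k)-u(k_i)$, which span at least a plane. Hence $w=w_0$ everywhere. As $w$ has mean zero, it vanishes. ∎

**Proof of Lemma 3.6.** Extend each filtration by repeating its last set. For a union, use the sets $\Sigma^j\cup\tilde\Sigma^j$. For a sum, use $\Theta^m=\bigcup_{i+j=m+1}(\Sigma^i+\tilde\Sigma^j)$. If $\lambda+\tilde\lambda\in\Sigma^i+\tilde\Sigma^j$ has distance at least $\delta$ from $\Theta^{m-1}$, then $\lambda$ and $\tilde\lambda$ have distance at least $\delta$ from $\Sigma^{i-1}$ and $\tilde\Sigma^{j-1}$, respectively. This gives the required count.

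(a) We induct along the filtration, starting with $g=1$ for the empty set. Let $g_0$ work for $\Sigma^{j-1}$. Its derivative is at most $e^{M^C}$ on the convex hull of $\Sigma$. Therefore $|g_0|\le e^{-1}$ at all points of $\Sigma^j$ within distance $e^{-M^{C'}}$ of $\Sigma^{j-1}$, for a suitable $C'$. The other points $\lambda_i$ of $\Sigma^j$ number at most $M^{C''}$. The polynomial
$$g(z)=g_0(z)^m\prod_ie^M(z-\lambda_i)$$
then works for $\Sigma^j$, if $m$ is the integer part of a sufficiently large power of $M$.

(b) Put $\delta=e^{-M}$. Descending along the filtration shows that $\Sigma$ lies within distance $\ell\delta$ of at most $M^C$ points. Its closed real $\delta$-neighbourhood is thus a union of disjoint intervals $I_i$ of total length at most $M^C\delta$. Let $\gamma$ be the boundary of the rectangles $I_i\times[-\delta,\delta]\subset\mathbb C$. It has length at most $M^C\delta$ and distance at least $\delta$ from $\Sigma$. On the $i$-th rectangle, set $f(z)=z-\min I_i$, so that $|f|\le M^C\delta$ and $f'=1$.

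Choose a power $G=g^m$, with $m\le M^C$, such that $|G|+|G'|\le\delta^3$ on $\Sigma$. Since $|G|\ge1$ on $\gamma$,
$$p(\lambda)=\frac1{2\pi i}\oint_\gamma\frac{f(z)}{G(z)}\,\frac{G(z)-G(\lambda)}{z-\lambda}\,dz$$
is a polynomial of size at most $M^C$. Inside the rectangles, Cauchy's formula gives
$$f(\lambda)-p(\lambda)=\frac{G(\lambda)}{2\pi i}\oint_\gamma\frac{f(z)\,dz}{G(z)(z-\lambda)} .$$
On $\Sigma$, this function and its derivative are bounded by $M^C\delta^3$, which proves (b). ∎

**Proof of Lemma 3.7.** Take $g$ from Lemma 3.6(a) for $\Sigma'$, and let $\Delta$ be its degree. By (2.2), we can choose $\rho\le M^C$ such that replacing $Q$ by $Q_\rho$ changes $g(Q(K))$ and each $g(Q\otimes1+1\otimes Q)$ by at most $e^{-M}$. Here, the tensor factors have $m$ and $n-m$ magnons.

Let $R=10n\rho(\Delta+1)$. A configuration with $\operatorname{diam}\eta>R$ splits into two non-empty parts at distance greater than $10\rho(\Delta+1)$. During $\Delta$ applications of $Q_\rho$, no term meets both parts. Hence $g(Q_\rho)$ acts on $|\eta\rangle$ as $g(Q_\rho\otimes1+1\otimes Q_\rho)$ does, and
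$$\|g(Q_\rho)|\eta\rangle\|\le2e^{-M}.$$
Each row and column of $g(Q_\rho)$ has at most $M^C$ non-zero entries. If $\Pi$ projects onto $\operatorname{diam}\eta>R$, the Schur test gives, for large $M$,
$$\|g(Q(K))\Pi\|=\|\Pi g(Q(K))\|\le e^{-M/2}.\tag{A.3}$$
Vectors in the stated spectral subspace satisfy $\|g(Q(K))\psi\|\ge\|\psi\|$. By (A.3), the projection $1-\Pi$ is injective on this subspace, and its rank is at most $M^C$. For an eigenvector, (A.3) and $\psi=g(Q(K))\psi/g(\lambda)$ give the decay. ∎

**Proof of Theorem 3.8.** By Proposition 3.4, we may subtract $aH+bN$ and assume that $\varepsilon_Q=0$. The term $bN$ only shifts the spectrum in each sector. We start the induction with $\Sigma_1=\{0\}$, assume the claim for fewer than $n$ magnons, and let $\Sigma'$ be as in Lemma 3.7. The spectrum of $Q(K)$ outside $\Sigma'$ is discrete. We show that it does not depend on $K$.

Take a small circle, with closed interior disjoint from $\Sigma'$, around an eigenvalue of $Q(K_*)$. For $K$ in a ball around $K_*$, the corresponding Riesz projection is analytic and of finite rank. Its range is invariant under $H(K)$. The characteristic polynomial of $Q(K)$ on this range has analytic coefficients.

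On the open set where this polynomial has the largest number of distinct roots, the roots have locally constant multiplicities. They and their eigenprojections are therefore locally analytic. Suppose that one root $\lambda(K)$ has $\nabla\lambda\ne0$ on some ball. Applying the same argument to $H(K)$ on its eigenspace gives, on a smaller ball, an analytic family of non-zero joint eigenvectors $\psi(K)$ with analytic energy $E(K)$.

After shrinking the ball once more, Lemma 3.7 shows that the components $\psi(K)(\eta)$ decay faster than any power of $\operatorname{diam}\eta$, uniformly in $K$. Their $K$-derivatives of each order are uniformly bounded. The interpolation inequality
$$\|f\|_{C^j}^2\le C_j\|f\|_{C^0}\|f\|_{C^{2j}}$$
then shows that $\psi(K)$ is a smooth rapid family.

Let $K_0$ be the centre of the ball. Proposition 3.3 applies for all $P$ near $K_0$, with a common $U$, since $\nabla\omega_Q(0)=-\nabla\lambda(P)\ne0$. Taking $P=K_0+k$ gives
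$$\big(\nabla\varepsilon_H(k)-\nabla E(K_0)\big)\wedge\nabla\lambda(K_0)=0$$
for small $k$, and hence for all $k$. This places $\nabla\varepsilon_H$ on an affine line, which contradicts non-degeneracy.

The characteristic polynomial is thus constant on an open set, and so on the whole ball around $K_*$. It follows that, for $\lambda\notin\Sigma'$, the set of $K$ with $\lambda\in\operatorname{spec}Q(K)$ is open. It is closed by continuity, and so it is empty or the whole torus. The $n$-magnon spectrum therefore lies in $\Sigma_n=\Sigma'\cup\operatorname{spec}Q(0)$, which is thin by Lemmas 3.6 and 3.7. ∎

### A.3 Proofs for the currents

We call a quantity *negligible* if it decays faster than any power of $L$. First note that $\|[H_L,Q_L]\|\le CL^de^{-c\rho}$. Indeed, by conservation, its commutator with any one-site unitary has norm at most $Ce^{-c\rho}$. Averaging over these unitaries site by site compares it with its normalised trace, which is zero.

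We use two intermediate results. The first concerns the trace $\operatorname{Tr}_n$ over a sector of fixed magnon number.

**Lemma A.1.** *If $Q$ is internal and conserved, then $\operatorname{Tr}_n(J^N_LG_L)$ is negligible for every fixed $n$ and every fixed word $G_L$ in $H_L$ and $Q_L$.*

*Proof.* Let $D=\sum_xx_\alpha n_x$ be the boost operator of $N$, and write $\dot A=i[A,D]$ for the first-order deformation that it generates [21]. On the torus, set $\dot H_L=J^N_L$, define $\dot Q_L$ in the same way, and extend the dot to polynomials by the Leibniz rule.

A configuration of $n$ magnons on the torus has a gap of length at least $L/n-1$ in each coordinate. Cutting at these gaps lifts it to $\mathbb Z^d$. A word of length at most $L^{1/4}$ in $H_L,Q_L,\dot H_L,\dot Q_L$ moves magnons by at most $2L^{3/4}$. For large $L$, it thus acts on the configuration as the same word in the truncated charges acts on the lift.

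Take $p$ from Lemma 3.6(b) for a thin set containing the $n$-magnon spectrum of $Q$. Choose $M=L^\theta$, with $\theta>0$ so small that $p$ has size at most $L^{1/4}$. By (2.2), $p(Q_\rho)$ and $p'(Q_\rho)-1$ are negligible. So is $i[p(Q_\rho),D]$, which has polynomially many non-zero entries per row and column, each at most $CL\|p(Q_\rho)\|$. The sector on the torus has dimension at most $L^{dn}$, so lifting shows that $p'(Q_L)-1$ and $(p(Q_L))^{\boldsymbol\cdot}$ are negligible as well.

By cyclicity of the trace and the bound on $[H_L,Q_L]$, we have, up to negligible terms,
$$\operatorname{Tr}_n(\dot Q_LG_L)=\operatorname{Tr}_n\big(\dot Q_Lp'(Q_L)G_L\big)=\operatorname{Tr}_n\big((p(Q_L))^{\boldsymbol\cdot}\,G_L\big)=0 .$$
Finally, $(H_L^{a+1}Q_L^b)^{\boldsymbol\cdot}$ has zero diagonal, since it lifts to a commutator with the diagonal operator $D$. Hence
$$(a+1)\operatorname{Tr}_n(\dot H_LH_L^aQ_L^b)+b\operatorname{Tr}_n(\dot Q_LH_L^{a+1}Q_L^{b-1})$$
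is negligible. The second term is negligible, and therefore so is the first. Reordering a word also costs a negligible amount. ∎

The second result is the standard high-temperature expansion [22, 23], which we need for complex $z$. For a complex interaction $\Phi=\sum_X\Phi_X$ on the torus, put
$$\|\Phi\|_\kappa=\sup_x\sum_{X\ni x}e^{\kappa(|X|+\operatorname{diam}X)}\|\Phi_X\|,\qquad F(z,\Phi)=\log\frac{\operatorname{Tr}(z^Ne^{-\Phi})}{\operatorname{Tr}z^N}.$$

**Lemma A.2.** *Let $0<\kappa\le1$ and $z_0>0$. There is a connected complex neighbourhood $\mathcal Z$ of $[0,z_0]$, independent of $L$, such that for $z\in\mathcal Z$ and $\|\Phi\|_\kappa<\kappa/8$,*
$$F=\sum_YF_Y,\qquad\sup_x\sum_{Y\ni x}e^{\kappa\operatorname{diam}Y}|F_Y|\le C .$$
*Here, $F_Y$ is analytic and depends only on $z$ and the $\Phi_X$ with $X\subset Y$.*

*Proof.* Choose $\mathcal Z$ so that the one-site functional $\operatorname{Tr}(z^{n_x}\,\cdot)/\operatorname{Tr}z^{n_x}$ has norm at most $e^{\kappa/2}$. Expanding $e^{-\Phi}$ gives a polymer model. Its polymers $\gamma$ are families of sets $X$ connected by overlaps, with weights bounded by $\prod_{X\in\gamma}e^{\kappa|X|/2}(e^{\|\Phi_X\|}-1)$.

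Set $u_X=2\|\Phi_X\|e^{3\kappa|X|/4+\kappa\operatorname{diam}X}$, so that $\sum_{X\ni x}u_Xe^{\kappa|X|/4}\le\kappa/4$. Induction on the depth of a spanning tree bounds the sum of $\prod_{X\in\gamma}u_X$ over the polymers covering $x$ by $\kappa/4$. This implies the Kotecký–Preiss criterion [22] with $a(\gamma)=\kappa|\bigcup\gamma|/4$ and $d(\gamma)=\kappa\sum_{X\in\gamma}\operatorname{diam}X$. Let $F_Y$ be the sum of the clusters with support $Y$. ∎

**Proof of Theorem 3.10.** By Theorem 3.8 and a linear change of $(\beta,\nu)$, we may assume that $Q$ is internal. Choose $\kappa$ so that $H_L$, $Q_L$ and the currents have bounded norms. Expectation values are first derivatives of $F$ at $\Phi_0=\beta H_L+\nu Q_L$. By Lemma A.2 and Cauchy's estimate,
$$f_L=L^{-d}\langle J^N_L\rangle_L,\qquad e_L=L^{-d}\langle J^E_L\rangle_L$$
are analytic and uniformly bounded for $z\in\mathcal Z$ and small complex $\beta,\nu$.

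Expand the quotient defining $f_L$ around $z=\beta=\nu=0$. The coefficients of its numerator are negligible by Lemma A.1. Its denominator has constant term one, and each of its coefficients is polynomially bounded in $L$. Every Taylor coefficient of $f_L$ therefore tends to zero. By Vitali's theorem, $f_L\to0$ locally uniformly, together with its derivatives.

For the energy current, we use the symmetry of charge–current correlations (see e.g. [24]), which we derive as follows. Take real parameters with $z>0$. For neutral $A,B$, let $(A,B)$ be the second derivative of $F$ at $\Phi_0$ in the directions $A$ and $B$. By Lemma A.2, densities $a,b$ of bounded norm, with all terms assigned to sets containing the origin, satisfy
$$|(\tau_x(a),\tau_y(b))|\le Ce^{-\kappa|x-y|}.\tag{A.4}$$

The function $F$ is invariant under conjugation of $\Phi$ by $e^{itH_L}$. Hence $(i[H_L,A],B)+(A,i[H_L,B])$ is minus the third derivative of $F$ in the directions $i[H_L,\Phi_0]$, $A$ and $B$. By Hölder's inequality for traces, it is at most $C\|[H_L,Q_L]\|\|A\|\|B\|$.

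Take $k=2\pi/L$, $A=\sum_xe^{ikx_\alpha}\tau_x(h)$ and $B=\sum_xe^{-ikx_\alpha}n_x$. Then
$$i[H_L,A]=ik\sum_xe^{ikx_\alpha}\tau_x\big(j^E+O(k)\big),\qquad i[H_L,B]=-ik\sum_xe^{-ikx_\alpha}\tau_x\big(j^N+O(k)\big),$$
where the errors are measured in the interaction norm, decreasing $\kappa$ if necessary. By (A.4), removing the opposite phases changes the resulting covariances by $O(kL^d)$. Dividing by $ikL^d$ gives
$$z\partial_ze_L+\partial_\beta f_L=L^{-d}\big((J^E_L,N)-(H_L,J^N_L)\big)=O(1/L).$$
Every subsequential limit of $e_L$ is therefore independent of $z$. It vanishes at $z=0$ because $J^E_L\Omega=0$. Hence $e_L\to0$ locally uniformly as well. ∎

**Proof of Corollary 3.11.** Only the neutral part of $Q$ contributes, and by linearity we may take it Hermitian. By Hölder's inequality, the stated covariance differs from $g_L(\beta)=L^{-d}(J_L,Q_L)$ by a negligible term proportional to $\|[H_L,Q_L]\|$. Differentiating the limits above in $\nu$ gives $g_L\to0$ for $\beta$ near zero. It remains to make this interval independent of $Q$.

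Choose $\kappa_0$ and $\beta_0$, depending only on $H$ and $z$, such that the currents have bounded $\kappa_0$-norm and Lemma A.2 applies to $2\beta_0H_L$. Put $l(X)=|X|+\operatorname{diam}X$. By translation invariance, $g_L=\sum_X(J_L,q_X)$. Each term is analytic for $|\beta|<\beta_0$ and bounded there by $Ce^{\kappa_0l(X)}\|q_X\|$. For real $\beta$, Hölder's inequality and Lemma A.2 give
$$|(\tau_x(j),q_X)|\le C\|q_X\|\min\big(1,e^{\kappa_0(l(X)-|x|)}\big),$$
so that $|(J_L,q_X)|\le Cl(X)^d\|q_X\|$.

Apply the two-constants theorem in the upper and lower half-discs. For any $\theta>0$, it bounds $(J_L,q_X)$ by $Cl(X)^de^{\theta l(X)}\|q_X\|$ on a complex neighbourhood of $(-\beta_0,\beta_0)$ that is independent of $X$ and $L$. For small $\theta$, these bounds are summable. Vitali's theorem then gives $g_L\to0$ on the whole interval. ∎

### A.4 Proof for the Heisenberg model

**Proof of Theorem 3.12.** First let $Q$ be Hermitian and neutral. By Proposition 3.4, we may subtract $aH+bN$ so that $Q$ vanishes on one magnon. Suppose that it does not vanish in all sectors, and let $n\ge2$ be the first in which it is non-zero.

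A configuration of diameter $R$ splits into two parts at distance at least $R/n$, and $Q$ vanishes in the sectors of both parts. Applying (2.2) with $\rho=\lfloor R/3n\rfloor$ and an arbitrary rate gives
$$\sum_{\xi}|\langle\eta|Q|\xi\rangle|\le C_\mu e^{-\mu\operatorname{diam}\eta}\qquad\text{for every }\mu>0 .$$
Thus $Q(K)$ is compact. It is non-zero on an open set of momenta, in which we choose $K$ with $e^{iK_1}\ne-1$. There is then a joint eigenvector $\psi\neq0$ of $H(K)$ and $Q(K)$ with non-zero $Q$-eigenvalue. By the bound above, it decays faster than any exponential of the diameter.

Let $x_1,\dots,x_n$ be the first coordinates of the magnons, and put $w(\eta)=\sum_i(\max_jx_j-x_i)$. Move a magnon with maximal first coordinate one step to the right, and call the result $\eta'$. Then $w(\eta')=w(\eta)+n-1$ and $|\langle\eta'|H|\eta\rangle|\ge s$. Consider the eigenvalue equation for $H$ at $\eta'$.

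- For $n\ge3$, every configuration in it other than $\eta$ has $w\ge w(\eta')-1\ge w(\eta)+1$.
- For $n=2$, the only exception is the translate of $\eta$ by one step to the right. It has the same matrix element as $\eta$, so the two terms combine with the non-zero factor $1+e^{iK_1}$.

In both cases, $m(r)=\sup_{w(\eta)\ge r}|\psi(\eta)|$ satisfies $m(r)\le Cm(r+1)$. Since $w\le n\operatorname{diam}\eta$, the function $m$ decays faster than any exponential. Iterating the inequality gives $\psi=0$, a contradiction. Hence $Q$ vanishes in all sectors. The spin algebra acts faithfully on their direct sum, so $Q=0$ as a charge. Splitting into Hermitian parts shows that every neutral conserved charge with the stated decay lies in the span of $H$ and $S^z$.

For general $Q$, average the rotations of its density against the spin-$j$ character of $\mathrm{SO}(3)$. The resulting component is conserved and has the same decay. Its rotations span a finite sum of spin-$j$ representations, each generated by a neutral charge. It therefore lies in the span of $H,S^x,S^y,S^z$, and vanishes for $j\ge2$. By the Peter–Weyl theorem, $Q$ is the sum of its components with $j=0$ and $j=1$. ∎
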